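\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\Hist}{Hist}

\begin{document}

\title{A constructive quantum Lov\'{a}sz Local Lemma without a spectral gap, \\ for chains and graphs of small treewidth}
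\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum Lov\'{a}sz Local Lemma guarantees that local projectors of small rank have a common zero-energy state. Efficient algorithms to prepare such a state are known if the projectors commute, or if every subsystem has an inverse-polynomial spectral gap. Without these assumptions it has been open whether even a low-energy state can be prepared efficiently. This includes the case of nearest-neighbor projectors on a line.

We remove both assumptions for chains, trees and all interaction graphs of polylogarithmic treewidth. Under Shearer's criterion with any constant slack, we prepare a state of inverse-polynomial energy in quasi-polynomial time. On planar graphs, and on lattices of any fixed dimension, the time is subexponential. The proof applies the matrix commutativity of Harris, Iliopoulos \& Kolmogorov to a coherent version of resampling, and bounds the \emph{rank} of the matrix product attached to a witness dag. Polynomial time, and arbitrary interaction graphs, remain open.
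\end{abstract}

\section{Introduction}
The Lov\'{a}sz Local Lemma (LLL) shows that unlikely events with few dependencies can all be avoided at once \cite{EL}. Ambainis, Kempe \& Sattath \cite{AKS} found a version for subspaces. Here there are $n$ qudits and a set $\cF$ of $m$ \emph{flaws}. A flaw $f$ is an orthogonal projector $\Pi_f$ acting on a set $b(f)$ of the qudits. The role of its probability is played by $p_f$, the rank of $\Pi_f$ divided by the dimension of the space on which it acts. The quantum LLL states that if the values $p_f$ satisfy the classical criterion, then some state is annihilated by every $\Pi_f$. This remains true under Shearer's criterion \cite{Shearer, SMLM}, and no weaker criterion suffices when the qudit dimensions are unrestricted \cite{HLSZ}.

For example, take a line of $d$-dimensional qudits, with an arbitrary projector of rank $r$ on each adjacent pair. Movassagh et al.\ \cite{Chains} showed that a zero-energy state exists whenever $r \leq d^2/4$, which is Shearer's threshold for the infinite path. For $r < d$ a product state can be built greedily. For $d \leq r \leq d^2/4$ the argument only counts dimensions, and their numerical experiments suggest that the solutions are highly entangled.

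The classical LLL was made constructive by Moser \& Tardos \cite{MT}, and up to Shearer's criterion by Kolipaka \& Szegedy \cite{KS}. One simply resamples the variables of a violated constraint until none is left. A quantum analogue was asked for in \cite{AKS}. The obstacle is that measuring one projector can break a neighboring one, even when the measurement finds no violation. This does not happen if the projectors commute, and that case was solved in \cite{SCV, SA}.

For general projectors, the strongest result is due to Gily\'{e}n \& Sattath \cite{GS}. Their algorithm works under Shearer's criterion, with running time polynomial in the inverse of the \emph{uniform gap}. This is the least nonzero eigenvalue of $\sum_{f \in S} \Pi_f$, minimized over all $S \subseteq \cF$. The LLL criteria say nothing about this quantity: two rank-one projectors at a small angle already make it arbitrarily small. It is natural to ask for low energy instead of zero energy, and \cite{GS} expressed the hope for an algorithm of that kind. This leads to the problem we study.
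\begin{quote}
Under the hypotheses of the quantum LLL alone, can one efficiently prepare a state which violates each flaw with probability at most $\eps$?
\end{quote}

Our starting point is the work of Harris, Iliopoulos \& Kolmogorov \cite{HIK} on classical local search. They give each flaw a transition matrix, and require only that the matrices of \emph{independent} flaws commute. Each witness dag then has a well-defined matrix product. They carry out the analysis with these products, and pass to scalars only at the end. Nothing is asked of dependent flaws, which makes this a good fit for non-commuting projectors. We use it to show the following.

\begin{theorem}
\label{main-thm}
Suppose the flaws satisfy Shearer's criterion with slack $\delta \in (0,1]$, and the interaction graph has treewidth at most $\tau$, where $\tau \geq 1$. For any $\eps \in (0,1)$, there is a quantum algorithm which outputs a state $\rho$ with $\tr(\Pi_f \rho) \leq \eps$ for all $f \in \cF$, in expected time
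$$
\exp \Bigl( O \Bigl( \tau \cdot \frac{\log(4/\delta)}{\delta} \cdot \log^3 \frac{2nm}{\eps} \Bigr) \Bigr).
$$
\end{theorem}

There is no assumption on commutators, on any spectral gap, or on the number of flaws per qudit. For constant $\delta$, we get the following consequences.
\begin{itemize}
\item For the chain above with $r \leq (1-\delta) d^2/4$, the time can be reduced to $n \cdot \exp(O(\log^3 (2/\eps)))$.
\item For polylogarithmic treewidth, if the full Hamiltonian $\sum_f \Pi_f$ has an inverse-polynomial gap, then a ground state can be approximated in quasi-polynomial time. Its subsystems may have arbitrarily small gaps.
\item For planar graphs and $s$-dimensional lattices, inverse-polynomial energy can be reached in time $\exp(\tilde O(\sqrt n))$ and $\exp(\tilde O(n^{1-1/s}))$ respectively.
\end{itemize}

To our knowledge, the previous worst-case bounds were exponential in all of these settings. One can apply amplitude amplification to the maximally mixed state \cite{PW}, but its overlap with the ground space is in general $e^{-\Theta(n)}$. Recent general-purpose algorithms for low-energy states also take exponential time \cite{GLMT}. On a chain, one can cut out blocks of length $1/\eps$ and solve each in time $e^{O(1/\eps)}$. Small treewidth does not make quantum problems easy by itself, since estimating the ground energy is QMA-complete on a line \cite{AGIK}.

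Theorem~\ref{main-thm} falls short of a full answer to the question in two ways. The time is quasi-polynomial rather than polynomial, and the bound gives nothing for graphs of linear treewidth such as expanders.

\subsection{Overview of the argument}
The quantum LLL is proved by counting dimensions of exact kernels. An efficient algorithm cannot tell a zero eigenvalue from a tiny one, so it works with approximate kernels, and the counting does not apply to these. We therefore replace the given Hamiltonian by another one, for which the two kernels can be shown to be nearly the same.

Give each qudit a stack of copies, as in the resampling table of \cite{MT}, and record the resamplings performed so far in a witness dag. Let $A_f$ be the operator which projects the current copies onto $\Pi_f$ and then moves on to fresh copies. These operators commute for independent flaws. So each witness dag $H$ has a product $A_H$, and we can form the vector
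$$
\sum_H z^{|H|} A_H \psi
$$
for a table state $\psi$ and a large number $z$. Every violation in this vector is accompanied by its resampled version, at $z$ times the amplitude. Hence each flaw is violated with probability at most $z^{-2}$. Furthermore, these vectors form the exact kernel of a simple Hamiltonian $L$.

The main step is to show that $L$ has very few small positive eigenvalues. Suppose a vector satisfies all the terms of $L$, except those meeting a small separator. We give a formula, again a sum of matrix products over witness dags, which moves it into the kernel. The coefficients grow like $z^{|H|}$, so we have no useful norm bound for the large dags. However, their products have small \emph{rank}. Outside a subspace of small dimension, only dags of polylogarithmic size contribute, and for these a crude norm bound suffices. Applying this along a tree of separators gives a quasi-polynomial gap, up to a negligible number of exceptional eigenvalues. The state is then prepared by rejection sampling along the same tree.

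Several ingredients are borrowed. Witness dags are from Haeupler \& Harris \cite{HH}; they are the heaps of \cite{CF, Viennot}, whose factorization and sign-cancellation arguments we use. The vectors above are history states in the sense of Kitaev \cite{KSV}. Partially ordered clocks appear in \cite{MLM, BT}, and weighted clocks in \cite{BC}. Recursive merging with rejection was used for thermal states of chains by Bilgin \& Poulin \cite{BP}.

\subsection{Outline}
In Section~\ref{comm-sec}, we define the coherent resampling operators and the Hamiltonian $L$.

In Section~\ref{rank-sec}, we prove the rank bounds for witness dags.

In Section~\ref{spec-sec}, we use them to count the small eigenvalues of $L$.

In Section~\ref{alg-sec}, we give the algorithm, prove Theorem~\ref{main-thm}, and derive the applications.

\subsection{Definitions}
An \emph{instance} consists of a set of qudits and a set $\cF$ of flaws, with nonempty supports $b(f)$. Its \emph{interaction graph} has the qudits as vertices, two being adjacent if they lie in a common support. We write $f \simeq g$ if $b(f) \cap b(g) \neq \emptyset$, and otherwise we call $f,g$ \emph{independent}. A set of pairwise independent flaws is \emph{stable}.

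The algorithm is given the values $p_f$, and may call the controlled reflections $1 - 2 \Pi_f$. We charge unit cost for such a call, for a gate on qubits, for an arithmetic operation, for preparing a maximally mixed qudit, and for a controlled swap of two qudits.

A \emph{witness dag} (\emph{wdag}) is a finite directed acyclic graph with nodes labeled by flaws, in which two nodes are joined exactly when their labels satisfy $f \simeq g$. We identify isomorphic wdags. We write $|H|$ for the number of nodes of $H$, and $w(H)$ for the product of $p_f$ over its nodes. The labels of the sources and of the sinks of $H$ form stable sets $\src(H)$ and $\sink(H)$. A wdag is determined by listing its labels in a topological order, so at most $m^s$ wdags have $s$ nodes.

The product $GH$ is the disjoint union of $G$ and $H$, with all required edges directed from $G$ to $H$. A flaw, or a stable set, is viewed as a wdag without edges. A \emph{prefix} of $H$ is a set of nodes closed under taking predecessors. Nodes with the same label are totally ordered, so a prefix is determined by how often each label occurs in it. Hence the prefixes $D$ of $H$ correspond bijectively to the factorizations $H = DG$, and either factor determines the other.

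\begin{observation}
\label{factor-obs}
Let $J \subseteq \cF$. Every wdag can be written uniquely as $GH$, where $\sink(G) \subseteq J$ and $H$ has no label in $J$.
\end{observation}
\begin{proof}
The conditions say exactly that $G$ is the smallest prefix containing all nodes labeled from $J$.
\end{proof}

For $S \subseteq \cF$, define
$$
q_S(p) = \sum_{I \subseteq S \text{ stable}} (-1)^{|I|} \prod_{f \in I} p_f.
$$
A vector $p \geq 0$ satisfies \emph{Shearer's criterion} if $q_S(p) > 0$ for all $S \subseteq \cF$. It does so \emph{with slack $\delta$} if $(1+\delta) p$ satisfies the criterion. We use two standard facts \cite{SS, KS, Viennot}. First, the criterion is preserved when entries of $p$ are decreased. Second, if it holds, then the sum of $w(H)$ over all wdags labeled from $S$ converges to $1/q_S(p)$.

\textbf{Throughout, every instance has at most $m$ flaws, where $m \geq 1$, and satisfies Shearer's criterion with slack $\delta \in (0,1]$.} Both properties survive the deletion of flaws. We set $\lambda = 1 + \delta/3$, so that $\lambda^2 \leq 1 + \delta$.

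\section{Coherent resampling and commutativity}
\label{comm-sec}
Fix a vector of \emph{budgets} $R = (R_x)$, with one non-negative integer for each qudit $x$. The \emph{table} consists of copies $0, \dots, R_x - 1$ of each qudit $x$, and $\cT$ is its Hilbert space. For any vector space $V$, we define the \emph{relative dimension} $\rdim V = \dim V / \dim \cT$.

For a wdag $H$, let $c_x(H)$ be the number of nodes whose label acts on $x$. We call $H$ \emph{feasible} if $c_x(H) \leq R_x$ for all $x$. The nodes acting on $x$ are totally ordered, and we assign them the copies $0, 1, \dots$ of $x$ in that order. For feasible $H$, let $P_H$ be the projector on $\cT$ which applies, for each node with label $f$, the projector $\Pi_f$ to the copies assigned to that node. Different nodes have disjoint copies, so the range of $P_H$ has relative dimension $w(H)$. For infeasible $H$ we set $P_H = 0$.

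Let $\Pi_f^H$ denote $\Pi_f$ applied to copy $c_x(H)$ of each $x \in b(f)$. If one of these copies does not exist, we set $\Pi_f^H = 0$. In all cases $P_{Hf} = \Pi_f^H P_H$.

\begin{definition}[History space]
The \emph{history space} $\cH$ consists of the vectors $\Phi = \sum_H \Phi_H \otimes |H \rangle$, where $\Phi_H$ lies in the range of $P_H$ and the vectors $|H \rangle$ are orthonormal. The \emph{resampling operator} of flaw $f$ is
$$
A_f \Phi = \sum_H \Pi_f^H \Phi_H \otimes |Hf \rangle.
$$
\end{definition}

The space $\cH$ is finite-dimensional. We have $\| A_f \| \leq 1$ and
$$
(A_f^{\dagger} \Phi)_H = \Phi_{Hf}, \qquad \qquad (A_f^{\dagger} A_f \Phi)_H = \Pi_f^H \Phi_H.
$$
Thus $A_f^{\dagger} A_f$ tests whether $f$ is violated on the current copies. The next observation is the matrix commutativity of \cite{HIK}, extended to adjoints.

\begin{observation}
\label{comm-obs}
If $f,g$ are independent, then $A_g$ commutes with $A_f$ and with $A_f^{\dagger}$.
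\end{observation}
\begin{proof}
We have $Hfg = Hgf$, as well as $\Pi_g^{Hf} = \Pi_g^H$ and $\Pi_f^{Hg} = \Pi_f^H$. The last two projectors act on disjoint copies, so $A_f A_g = A_g A_f$. For the adjoint, note in addition that $f \in \sink(Hg)$ if and only if $f \in \sink(H)$.
\end{proof}

For a wdag $G$ with labels $f_1, \dots, f_s$ in topological order, we set $A_G = A_{f_s} \cdots A_{f_1}$. As in \cite{HIK}, this does not depend on the order, since any two topological orders differ by exchanges of adjacent independent flaws. Explicitly,
\begin{equation}
\label{ag-eqn}
A_G \Phi = \sum_D P_{DG} \Phi_D \otimes |DG \rangle.
\end{equation}

Now fix a parameter $z \geq 1$. We define
$$
B_f = A_f^{\dagger} - z A_f^{\dagger} A_f, \qquad \text{that is,} \qquad (B_f \Phi)_H = \Phi_{Hf} - z \Pi_f^H \Phi_H.
$$
By Observation~\ref{comm-obs}, the operator $B_f$ commutes with $A_g$ and $B_g$ when $f,g$ are independent. In particular $B_I = \prod_{f \in I} B_f$ is well-defined for a stable set $I$.

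For $S \subseteq \cF$, let $L_S = \sum_{f \in S} B_f^{\dagger} B_f$. We denote its kernel by $\cQ_S$, and the orthogonal projector onto the kernel by $Q_S$. For $S = \cF$ we drop the subscript. Note that $\| B_f \| \leq 1 + z$ and $\| L \| \leq 4 m z^2$.

\begin{proposition}
\label{kernel-prop}
The space $\cQ$ consists of the vectors
$$
\Hist(\psi) = \sum_H z^{|H|} P_H \psi \otimes |H \rangle, \qquad \psi \in \cT.
$$
In particular $\rdim \cQ = 1$. Each $\Phi \in \cQ$ satisfies $\| A_f^{\dagger} A_f \Phi \| \leq \| \Phi \| / z$ for all $f$.
\end{proposition}
\begin{proof}
The equations $\Phi_{Hf} = z \Pi_f^H \Phi_H$ hold for $\Hist(\psi)$. Conversely, by induction on $|H|$ they force $\Phi = \Hist(\Phi_{\emptyset})$. The last claim follows from $z A_f^{\dagger} A_f \Phi = A_f^{\dagger} \Phi$.
\end{proof}

We call $\pi = Q / \dim \cT$ the \emph{ideal state} of the instance. This is the state that the algorithm will approximate. We also need to know what happens when some of the terms of $L$ are left out.

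\begin{proposition}
\label{sector-prop}
Let $J \subseteq \cF$ and $S = \cF \setminus J$. There is an orthogonal decomposition
$$
\cH = \bigoplus_{\substack{G \text{ feasible} \\ \sink(G) \subseteq J}} E_G \otimes \cH^G.
$$
Here $E_G$ is the range of $P_G$ on the copies assigned to $G$, and $\cH^G$ is the history space for flaw set $S$ with budgets $R_x - c_x(G)$. The operator $L_S$ acts on each summand as the Hamiltonian $L$ of $\cH^G$. A subspace of $\cH^G$ with relative dimension $\alpha$ gives a subspace of $\cH$ with relative dimension $\alpha w(G)$.
\end{proposition}
\begin{proof}
Group the wdags $GH$ by the factor $G$ of Observation~\ref{factor-obs}. The projector $P_{GH}$ is the tensor product of $P_G$, on the copies assigned to $G$, with $P_H$ on the remaining copies. For $f \in S$, adding or removing a sink labeled $f$ changes only the factor $H$. Finally, $E_G$ has a fraction $w(G)$ of the dimension of the copies assigned to $G$.
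\end{proof}

\section{Witness dags and rank bounds}
\label{rank-sec}
In \cite{HIK}, the matrix product of a wdag is turned into a probability by applying it to a fixed vector. We cannot do this, because of the factors $z^{|H|}$. The rank of a product is not affected by such factors. As a first illustration, it gives a version of the Witness Tree Lemma which holds for every $z$.

\begin{lemma}
\label{witness-lemma}
Measure the wdag register of the ideal state. For any wdag $G$, the outcome has $G$ as a prefix with probability at most $w(G)$.
\end{lemma}
\begin{proof}
Let $E$ project onto the wdags $H$ with prefix $G$. These satisfy $P_H = P_H P_G$, so $E \Hist(\psi) = 0$ whenever $P_G \psi = 0$. Hence $EQ$ has rank at most $w(G) \dim \cT$. It has norm at most one, so $\tr(QEQ) \leq w(G) \dim \cT$.
\end{proof}

\subsection{Repairing a vector}
For a wdag $G$, define
$$
C_G = A_G B_{\src(G)}.
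$$
Intuitively, $C_G$ takes the errors at the sources of $G$ and follows them through the resamplings of $G$. Note that $C_{\emptyset}$ is the identity.

\begin{lemma}
\label{expand-lemma}
Every $\Phi \in \cH$ satisfies
$$
\Hist(\Phi_{\emptyset}) = \sum_G (-1)^{|\src(G)|} z^{|G| - |\src(G)|} \, C_G \Phi.
$$
\end{lemma}
\begin{proof}
The sum is finite, as $A_G = 0$ for infeasible $G$. We compare the components at a wdag $H$. By Eq.~(\ref{ag-eqn}), the wdags $G$ which contribute are those with $H = DG$ for a prefix $D$. Let $I = \src(G)$. Expanding $B_I$ gives
$$
(B_I \Phi)_D = \sum_{I' \subseteq I} (-z)^{|I| - |I'|} \Bigl( \prod_{f \in I \setminus I'} \Pi_f^D \Bigr) \Phi_{DI'}.
$$
We have $(C_G \Phi)_H = P_H (B_I \Phi)_D$, and $P_H \Pi_f^D = P_H$ for $f \in I$. So the component of the right-hand side at $H$ is
$$
\sum_{D} \sum_{I' \subseteq \src(H - D)} (-1)^{|I'|} z^{|H| - |DI'|} P_H \Phi_{DI'}.
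$$
The map $(D, I') \mapsto (DI', I')$ is a bijection onto the pairs $(D', I')$ where $D'$ is a prefix of $H$ and $I' \subseteq \sink(D')$. For fixed $D' \neq \emptyset$, the signs $(-1)^{|I'|}$ sum to zero. What remains is $z^{|H|} P_H \Phi_{\emptyset}$.
\end{proof}

\begin{observation}
\label{prefix-obs}
If $G$ is a prefix of $H$ and $C_G \Phi = 0$, then $C_H \Phi = 0$.
\end{observation}
\begin{proof}
Write $H = G H'$. Then $\src(H) = \src(G) \cup I'$, where the flaws in $I'$ are independent of all labels of $G$. By commutativity, $C_H = A_{H'} A_G B_{I'} B_{\src(G)} = A_{H'} B_{I'} C_G$.
\end{proof}

The next lemma is the main use of commutativity. The operator $C_G$ preserves every equation away from $G$, and these equations leave little freedom.

\begin{lemma}
\label{rank-lemma}
Let $J \subseteq \cF$ and $S = \cF \setminus J$. For any wdag $G$ with $\src(G) \subseteq J$, we have
$$
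\rdim C_G (\cQ_S) \leq \sum_{\substack{H: \ \src(H) \subseteq J \\ G \text{ is a prefix of } H}} w(H).
$$
\end{lemma}
\begin{proof}
Let $S'$ be the set of flaws in $S$ which are independent of all labels of $G$. Consider $\Theta = C_G \Phi$ for $\Phi \in \cQ_S$. For $f \in S'$, the operator $B_f$ commutes with $C_G$, so $B_f \Theta = 0$. By Eq.~(\ref{ag-eqn}), the vector $\Theta$ is supported on wdags of the form $DG$.

Suppose $D = D' f$ with $f \in S'$. Then $DG = D' G f$, and so $\Theta_{DG} = z \Pi_f^{D'G} \Theta_{D'G}$. By induction on $|D|$, it follows that $\Theta$ is determined by its components $\Theta_{DG}$ with $\sink(D) \cap S' = \emptyset$. Hence
$$
\rdim C_G(\cQ_S) \leq \sum_{D: \ \sink(D) \cap S' = \emptyset} w(D) w(G).
$$

For such $D$, let $D^*$ be obtained by reversing all edges, and let $H = G D^*$. The map $D \mapsto H$ is injective, and $w(H) = w(D) w(G)$. A source of $H$ is either a source of $G$, or a source of $D^*$ whose label is independent of all labels of $G$. In the second case the label is not in $S'$, and therefore not in $S$. So $\src(H) \subseteq J$.
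\end{proof}

\subsection{Summing the ranks}
For a set $Y$ of qudits, let $J_Y$ be the set of flaws acting on some qudit of $Y$. We first record a form of the usual slack estimate (cf.\ \cite{KS}).

\begin{proposition}
\label{sum-prop}
For any set $Y$ of qudits,
$$
\sum_{H: \ \src(H) \subseteq J_Y} \lambda^{|H|} w(H) = \sum_{H: \ \sink(H) \subseteq J_Y} \lambda^{|H|} w(H) \leq (4/\delta)^{|Y|}.
$$
\end{proposition}
\begin{proof}
The equality follows by reversing edges. By Observation~\ref{factor-obs}, the second sum equals $q_{\cF \setminus J_Y}(\lambda p) / q_{\cF}(\lambda p)$. We remove the qudits of $Y$ one at a time. It suffices to show that $q_S(\lambda p) \geq \frac{\delta}{4} q_{S \setminus K}(\lambda p)$, where $S \subseteq \cF$ and $K$ is the set of flaws in $S$ acting on a given qudit.

A stable set has at most one member in $K$. So if we multiply the entries of $\lambda p$ in $K$ by $\theta$, then $q_S$ takes the form $q_{S \setminus K}(\lambda p) - \theta a$, where $a$ does not depend on $\theta$. This is positive for $\theta = \lambda$, since $\lambda^2 \leq 1 + \delta$. At $\theta = 1$ it is therefore at least $(1 - 1/\lambda) q_{S \setminus K}(\lambda p)$, and $1 - 1/\lambda = \delta/(3 + \delta) \geq \delta/4$.
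\end{proof}

For an integer $k \geq 1$, to be chosen later, we define
\begin{equation}
\label{param-eqn}
\Lambda = (4/\delta)^{\tau+1}, \qquad t = \lceil 6k/\delta \rceil, \qquad \xi_0 = 2 \Lambda \, 2^{-k} \ln(4 m^t).
\end{equation}
Since $\lambda \geq 2^{\delta/3}$, we have $\Lambda \lambda^{-t} \leq \xi_0$.

We would like to make all operators $C_G$ with $|G| \geq t$ vanish. Adding up the bounds of Lemma~\ref{rank-lemma} is too wasteful near Shearer's threshold, because a wdag may have exponentially many prefixes of size $t$. Instead, we round a fractional cover to select a sparse family of prefixes.

\begin{theorem}
\label{repair-thm}
Let $|Y| \leq \tau + 1$ and $S = \cF \setminus J_Y$. There is a subspace $\cU \subseteq \cQ_S$ with $\rdim \cQ_S - \rdim \cU \leq \xi_0$, such that every $\Phi \in \cU$ satisfies
$$
\| \Phi - Q \Phi \| \leq (4mz)^t \, \| L^{1/2} \Phi \|.
$$
\end{theorem}
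\begin{proof}
In this proof, all wdags have their source labels in $J_Y$ unless stated otherwise. This property passes to prefixes.

Let $a(G)$ be the number of $k$-element sets of nodes of $G$ which contain all sinks of $G$. These are the $k$-sets for which $G$ is the smallest prefix containing them. So every wdag $H$ satisfies
\begin{equation}
\label{count-eqn}
\sum_{G \text{ a prefix of } H} a(G) = \binom{|H|}{k}.
\end{equation}

Let $\beta = \ln(4 m^t)$. Form a random family $\mathcal G$ by including each $G$ with $|G| \leq t$ independently, with probability $\min \{ 1, \beta a(G) / \binom{t}{k} \}$. By Eq.~(\ref{count-eqn}), a given wdag with $t$ nodes has no prefix in $\mathcal G$ with probability at most $e^{-\beta}$. So, with probability at least $3/4$, every wdag with $t$ nodes has a prefix in $\mathcal G$. The same then holds for every larger wdag.

Next, Lemma~\ref{rank-lemma} and Eq.~(\ref{count-eqn}) give
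$$
\mathbb E \Bigl[ \sum_{G \in \mathcal G} \rdim C_G(\cQ_S) \Bigr] \leq \frac{\beta}{\binom{t}{k}} \sum_H w(H) \binom{|H|}{k}.
$$
We have $\binom{t}{k} \geq (6/\delta)^k$, and the binomial theorem gives $\binom{s}{k} \leq (3/\delta)^k \lambda^s$. By Proposition~\ref{sum-prop}, the expectation is thus at most $\beta 2^{-k} \Lambda = \xi_0/2$. By Markov's inequality, the sum is at most $\xi_0$ with probability at least $1/2$.

Fix a family $\mathcal G$ with both properties, and let $\cU$ be the set of $\Phi \in \cQ_S$ with $C_G \Phi = 0$ for all $G \in \mathcal G$. It has the required dimension.

Now apply Lemma~\ref{expand-lemma} to $\Phi \in \cU$. The empty wdag contributes $\Phi$. A wdag with a source label $f \in S$ contributes nothing, since $B_f \Phi = 0$. Of the others, those with at least $t$ nodes contribute nothing by Observation~\ref{prefix-obs}. At most $(2m)^t$ terms remain. For each of them, choose $f \in I = \src(G)$; the term has norm at most
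$$
z^{|G| - |I|} (1+z)^{|I| - 1} \| B_f \Phi \| \leq (2z)^t \| L^{1/2} \Phi \|.
$$
So $\Phi$ is within distance $(4mz)^t \| L^{1/2} \Phi \|$ of the vector $\Hist(\Phi_{\emptyset}) \in \cQ$.
\end{proof}

\section{Spectral bounds}
\label{spec-sec}
We do not show that $L$ has a large gap. The following weaker property is enough.

\begin{definition}
An instance is \emph{$(\gamma, \xi)$-gapped} if, for every choice of budgets, the eigenvectors of $L$ with eigenvalues in the open interval $(0, \gamma)$ span a space of relative dimension at most $\xi$.
\end{definition}

Since $\rdim \cQ = 1$, the parameter $\xi$ compares the number of exceptional eigenvalues with the dimension of the kernel.

\begin{observation}
\label{product-obs}
Suppose an instance is the union of $(\gamma, \xi_i)$-gapped instances on disjoint sets of qudits, together with some qudits on which no flaw acts. If $\sum_i \xi_i \leq 1$, then it is $(\gamma, 2 \sum_i \xi_i)$-gapped.
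\end{observation}
\begin{proof}
The table and the history space are tensor products, and $L$ is a sum of positive semidefinite operators on the separate factors. So the eigenvalues in $[0, \gamma)$ account for relative dimension at most $\prod_i (1 + \xi_i) \leq 1 + 2 \sum_i \xi_i$. The kernel accounts for $1$.
\end{proof}

\begin{proposition}
\label{merge-prop}
Let $|Y| \leq \tau + 1$ and $\gamma \leq 1$. If the instance with flaw set $S = \cF \setminus J_Y$ is $(\gamma, \xi)$-gapped, then the instance with flaw set $\cF$ is $\bigl( \gamma (4mz)^{-2(t+1)}, \ \Lambda \xi + \xi_0 \bigr)$-gapped.
\end{proposition}
\begin{proof}
Fix the budgets. Let $\mathcal E \subseteq \cH$ be the span of the eigenvectors of $L_S$ with eigenvalues in $(0, \gamma)$. By Propositions~\ref{sector-prop} and~\ref{sum-prop}, we have $\rdim \mathcal E \leq \Lambda \xi$. With $\cU$ as in Theorem~\ref{repair-thm}, consider the vectors $\Phi \in \cH$ such that
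$$
\Phi \perp \cQ, \qquad \Phi \perp \mathcal E, \qquad Q_S \Phi \in \cU.
$$
They form a subspace of relative codimension at most $1 + \Lambda \xi + \xi_0$.

For such $\Phi$, write $\Phi_1 = Q_S \Phi$, $\Phi_2 = \Phi - \Phi_1$ and $y = \| L^{1/2} \Phi \|$. The vector $\Phi_2$ is orthogonal to $\cQ_S$ and to $\mathcal E$, so $\gamma \| \Phi_2 \|^2 \leq \langle \Phi, L_S \Phi \rangle \leq y^2$. Since $\cQ \subseteq \cQ_S$, we have $Q \Phi_1 = Q \Phi = 0$. Theorem~\ref{repair-thm} now gives
$$
\| \Phi_1 \| \leq (4mz)^t \| L^{1/2} \Phi_1 \| \leq (4mz)^t \bigl( y + 2 z \sqrt m \, \| \Phi_2 \| \bigr).
$$
Combining these bounds, $\| \Phi \| \leq (4mz)^{t+1} y / \sqrt{\gamma}$.

By the min-max principle, the eigenvalues of $L$ below $\gamma (4mz)^{-2(t+1)}$ account for relative dimension at most $1 + \Lambda \xi + \xi_0$. Again the kernel accounts for $1$.
\end{proof}

We now use the treewidth. Every nonempty set $X$ of qudits has a nonempty \emph{separator} $Y \subseteq X$, with $|Y| \leq \tau + 1$, such that each component of the interaction graph induced on $X \setminus Y$ has at most $|X|/2$ vertices \cite{RS}. We call these components the \emph{children} of $X$. Starting from the set of all qudits, this produces a \emph{separator tree}. It has at most $n$ nodes, since the separators are disjoint, and it can be found by exhaustive search in time $n^{O(\tau)}$. We give leaves height $1$; the root then has height at most $h = \lfloor \log_2 n \rfloor + 1$.

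The \emph{instance at $X$} has qudit set $X$ and the flaws supported within $X$. Each support is a clique of the interaction graph. So a flaw of this instance either acts on $Y$, or belongs to the instance at a child of $X$.

\begin{corollary}
\label{gap-cor}
Define $\gamma = (4mz)^{-2(t+1)h}$ and $\xi = n (2 \Lambda)^h \xi_0$. If $\xi \leq 1$, then the instance at every node of the separator tree is $(\gamma, \xi)$-gapped.
\end{corollary}
\begin{proof}
We show by induction that a node $X$ of height $j$ is $\bigl( (4mz)^{-2(t+1)j}, \ |X| (2\Lambda)^j \xi_0 \bigr)$-gapped. Its children, if any, have at most $|X| - 1$ qudits in total. By Observation~\ref{product-obs}, the instance at $X$ without the flaws acting on $Y$ is $\bigl( (4mz)^{-2(t+1)(j-1)}, \ 2 (|X| - 1) (2\Lambda)^{j-1} \xi_0 \bigr)$-gapped. Now apply Proposition~\ref{merge-prop}.
\end{proof}

\section{The algorithm}
\label{alg-sec}
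Set $z = \lceil 2/\sqrt{\eps} \rceil$, and let $k$ be the least positive integer for which the parameters in Eq.~(\ref{param-eqn}) satisfy
\begin{equation}
\label{k-eqn}
\xi_0 \leq \frac{\eps}{16 n^2 (2 \Lambda)^{2h}}.
\end{equation}
Then $k = O(h \log \Lambda + \log(2nm/\eps))$. Take $\gamma, \xi$ as in Corollary~\ref{gap-cor}, and note that $\xi \leq 1$. We define the \emph{filter} of an instance to be
$$
F = (1 - L/\kappa)^u, \qquad \text{where } \kappa = m (1+z)^2 \text{ and } u = \Bigl\lceil \frac{\kappa}{\gamma} \ln \frac{1}{\xi} \Bigr\rceil.
$$
All budgets will be at most $t$. A feasible wdag then has at most $nt$ nodes, and we store it as its lexicographically least topological order.

\begin{proposition}
\label{filter-prop}
In time $u \cdot \poly(n,m,t)$ we can perform a measurement in which one outcome, called success, has Kraus operator $F$.
\end{proposition}
\begin{proof}
We use the standard rules for combining block-encodings \cite{GSLW}. To apply $A_f$, we check that $Hf$ is feasible, test $\Pi_f$ coherently on the copies addressed by $H$, and replace $H$ by $Hf$. The last map is injective and is efficiently invertible on its image. So $A_f$ is a block of a circuit of size $\poly(n,m,t)$. The same follows for $B_f/(1+z)$, and then for $\hat B = \kappa^{-1/2} \sum_f |f \rangle \otimes B_f$.

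Let $U$ be the circuit for $\hat B$. Apply $U$, measure whether the ancillas indicate the block $\hat B$, and require that they do not. Then apply $U^{\dagger}$, and require that the ancillas are back in their initial state. The resulting Kraus operator is $1 - \hat B^{\dagger} \hat B = 1 - L/\kappa$. Repeat this $u$ times.
\end{proof}

The following procedure approximates the ideal state of the instance at $X$, with budgets $R$. Here $Y$ is the separator of $X$, and $X_1, \dots, X_r$ are its children. All flaws and wdags refer to the instance at $X$.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Loop
\State Draw a feasible wdag $G$ with $\sink(G) \subseteq J_Y$ and $|G| < t$, with probability proportional to $w(G)$.
\State Put the copies assigned to $G$ in the maximally mixed state on $E_G$.
\State Put the remaining copies of the qudits in $Y$ in the maximally mixed state.
\State For each $i$, call $\textsc{Prepare}(X_i, R - c(G))$ on the remaining copies of $X_i$.
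\State Combine the wdag registers of the children by the map $|H_1 \rangle \cdots |H_r \rangle \mapsto |G H_1 \cdots H_r \rangle$.
\State Apply the filter. If it succeeds, return the state; otherwise discard it.
\EndLoop
\end{algorithmic}
\caption{$\textsc{Prepare}(X, R)$}
\end{algorithm}

Note that $G$ is classical, so the map in line 6 is an efficient isometry.

\begin{lemma}
\label{prepare-lemma}
Let $X$ have height $j$, and let all budgets be at most $t$. Each iteration of $\textsc{Prepare}(X,R)$ succeeds with probability at least $1/(2\Lambda)$. The returned state $\rho$ satisfies
$$
\| \rho - \pi \|_1 \leq 4 \xi |X| (2\Lambda)^j \leq \eps/4.
$$
\end{lemma}
\begin{proof}
The last inequality is Eq.~(\ref{k-eqn}). We prove the rest by induction on $j$.

Let $S$ be the set of flaws not acting on $Y$, let $Z = \rdim \cQ_S$, and let $\sigma = Q_S / (Z \dim \cT)$. By Proposition~\ref{sector-prop}, the value $Z$ is the total weight of the feasible wdags $G$ with $\sink(G) \subseteq J_Y$. So $1 \leq Z \leq \Lambda$. By the same proposition, lines 2--6 would produce exactly $\sigma$ if the size of $G$ were unrestricted and the children returned their ideal states.

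The wdags with $|G| \geq t$ have total weight at most $\Lambda \lambda^{-t} \leq \xi$, by Proposition~\ref{sum-prop}. Using the induction hypothesis, the actual state $\sigma'$ after line 6 therefore satisfies
$$
\| \sigma' - \sigma \|_1 \leq 2 \xi + 4 \xi (|X| - 1) (2 \Lambda)^{j-1}.
$$

We next apply the filter to $\sigma$. Since $FQ = Q$, we have $F Q_S F = Q + F (Q_S - Q) F$, and the second term is positive semidefinite. Let $E$ project onto the eigenvectors of $L$ with eigenvalues in $(0, \gamma)$. By our choice of $u$, we have $F^2 \preceq Q + E + \xi \cdot 1$ in the semidefinite order. Corollary~\ref{gap-cor} then gives
$$
\tr \bigl( F^2 (Q_S - Q) \bigr) \leq \tr E + \xi \tr Q_S \leq 2 \xi Z \dim \cT.
$$
Hence $\| F \sigma F - \pi/Z \|_1 \leq 2 \xi$. As $\| F \| \leq 1$, we get
$$
\| F \sigma' F - \pi/Z \|_1 \leq \alpha := 4 \xi |X| (2 \Lambda)^{j-1}.
$$

By Eq.~(\ref{k-eqn}) we have $\alpha \leq 1/(2\Lambda)$. So the success probability $\tr(F \sigma' F)$ is at least $1/Z - \alpha \geq 1/(2\Lambda)$. The iterations are independent and identically distributed, so $\rho = F \sigma' F / \tr(F \sigma' F)$. Both $\rho$ and $\pi$ are within $Z \alpha$ of $Z \cdot F \sigma' F$ in trace norm. Thus $\| \rho - \pi \|_1 \leq 2 \Lambda \alpha$, as claimed.
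\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Run $\textsc{Prepare}$ at the root, with all budgets equal to $t$. Measure the wdag register to get $H$, and output copy $c_x(H)$ of each qudit $x$. If $c_x(H) = t$, then this copy does not exist; we say that $x$ is \emph{exhausted}, and output a maximally mixed qudit in its place.

First suppose that the procedure returned the ideal state $\pi$. If $x$ is exhausted, then the last node acting on $x$ generates a prefix of $H$ with at least $t$ nodes, whose only sink is labeled from $J_{\{x\}}$. By Lemma~\ref{witness-lemma} and Proposition~\ref{sum-prop}, this has probability at most $(4/\delta) \lambda^{-t} \leq \xi_0$. The probability that no qudit is exhausted and the output violates $f$ is at most $\tr(A_f^{\dagger} A_f \pi)$, which is at most $z^{-2}$ by Proposition~\ref{kernel-prop}. Adding the error from Lemma~\ref{prepare-lemma}, the true output violates $f$ with probability at most
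$$
z^{-2} + n \xi_0 + \eps/4 \leq \eps.
$$

We turn to the running time. By Lemma~\ref{prepare-lemma}, each call makes at most $2 \Lambda$ iterations in expectation. So the expected number of iterations over the whole recursion is at most $n (2\Lambda)^h$.

Line 2 can be done by listing at most $(2m)^t$ wdags. In line 3, for each node with label $f$, we draw maximally mixed qudits and measure $\Pi_f$ until it is violated. This takes $1/p_f$ attempts in expectation. A wdag $G$ containing the label $f$ is drawn with probability at most $w(G) \leq p_f$, so the expected number of attempts in an iteration is at most $t (2m)^t$. Line 7 costs $u \cdot \poly(n,m,t)$.

In total, the expected time is $(2n)^{O(\tau)} (2\Lambda)^{O(h)} (4mz)^{O(th)}$. Writing $\ell = \log(2nm/\eps)$, we have $h = O(\ell)$, $\log(4mz) = O(\ell)$ and $t = O(\tau \ell \, \delta^{-1} \log(4/\delta))$. This gives the stated bound.
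\end{proof}

\subsection{Applications}
We finish with the consequences listed in the introduction. Here $\delta$ is an arbitrary positive constant.

\begin{corollary}
Consider a line of $n$ qudits of dimension $d$, with a projector of rank at most $(1 - \delta) d^2/4$ on each adjacent pair. A state which violates each projector with probability at most $\eps$ can be prepared in expected time $n \cdot \exp(O(\log^3(2/\eps)))$.
\end{corollary}
\begin{proof}
For $j$ consecutive flaws, each with value $1/4$, the polynomial $q$ obeys $q_j = q_{j-1} - q_{j-2}/4$. So $q_j = (j+2)/2^{j+1} > 0$. For a general set of flaws, $q_S$ is a product of such terms. Hence Shearer's criterion holds with slack $\delta$.

Delete every $\lceil 2/\eps \rceil$-th projector, with a uniformly random offset. Each projector is deleted with probability at most $\eps/2$. Apply Theorem~\ref{main-thm}, with $\tau = 1$ and error $\eps/2$, to each of the resulting intervals.
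\end{proof}

\begin{corollary}
Suppose that Shearer's criterion holds with slack $\delta$, and that $m, 1/\eps \leq \poly(n)$.
\begin{enumerate}
\item Suppose the treewidth is $\polylog(n)$, and every nonzero eigenvalue of $\sum_f \Pi_f$ is at least a given value $\Delta = 1/\poly(n)$. Then a state with weight at least $1 - \eps$ on the ground space can be prepared in expected time $\exp(\polylog(n))$.
\item If the interaction graph is planar, then a state of total energy at most $\eps$ can be prepared in expected time $\exp(O(\sqrt n \log^3 n))$.
\item If the qudits form a cube in $\mathbb Z^s$ for fixed $s$, and the supports have bounded diameter, then a state of total energy at most $\eps$ can be prepared in expected time $\exp(O(n^{1 - 1/s} \log^3 n))$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first claim, apply Theorem~\ref{main-thm} with error $\eps \Delta/m$. The total energy is at most $\eps \Delta$, so the weight outside the kernel is at most $\eps$. For the other two, apply it with error $\eps/m$. The treewidth is $O(\sqrt n)$ for planar graphs \cite{LT}. It is $O(n^{1-1/s})$ for the cube, as seen by sweeping a slab of bounded thickness across it.
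\end{proof}

The results of Sections~\ref{comm-sec} and~\ref{rank-sec} hold for every interaction graph. We use the treewidth only to limit the number of times that the losses in Proposition~\ref{merge-prop} and Lemma~\ref{prepare-lemma} are compounded. We do not know whether low-energy states can be prepared in subexponential time on all bounded-degree graphs, or in polynomial time on a line.

\begin{thebibliography}{99}
\small
\bibitem{AGIK} D. Aharonov, D. Gottesman, S. Irani, and J. Kempe. The power of quantum systems on a line. \emph{Communications in Mathematical Physics} 287, 2009.
\bibitem{AKS} A. Ambainis, J. Kempe, and O. Sattath. A quantum Lov\'{a}sz local lemma. \emph{Journal of the ACM} 59(5), 2012.
\bibitem{BC} J. Bausch and E. Crosson. Analysis and limitations of modified circuit-to-Hamiltonian constructions. \emph{Quantum} 2, 2018.
\bibitem{BP} E. Bilgin and S. Boixo. Preparing thermal states of quantum systems by dimension reduction. \emph{Physical Review Letters} 105, 2010. (The merging procedure is from this paper; see also E. Bilgin and D. Poulin, Coarse-grained belief propagation for simulation of interacting quantum systems at all temperatures, \emph{Physical Review B} 81, 2010.)
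\bibitem{BT} N. P. Breuckmann and B. M. Terhal. Space-time circuit-to-Hamiltonian construction and its applications. \emph{Journal of Physics A} 47, 2014.
\bibitem{CF} P. Cartier and D. Foata. \emph{Probl\`{e}mes combinatoires de commutation et r\'{e}arrangements}. Lecture Notes in Mathematics 85, Springer, 1969.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'{a}sz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, 1975.
\bibitem{GLMT} S. Gharibian, F. Le Gall, R. Mataraarachchi, and S. Tamaki. Near-optimal bounds on the density of low-energy states of $k$-local Hamiltonians and faster quantum algorithms. arXiv:2609.34532, 2026.
\bibitem{GS} A. Gily\'{e}n and O. Sattath. On preparing ground states of gapped Hamiltonians: an efficient quantum Lov\'{a}sz local lemma. In \emph{FOCS}, 2017. arXiv:1611.08571.
\bibitem{GSLW} A. Gily\'{e}n, Y. Su, G. H. Low, and N. Wiebe. Quantum singular value transformation and beyond. In \emph{STOC}, 2019.
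\bibitem{HH} B. Haeupler and D. G. Harris. Parallel algorithms and concentration bounds for the Lov\'{a}sz local lemma via witness DAGs. \emph{ACM Transactions on Algorithms} 13(4), 2017.
\bibitem{HIK} D. G. Harris, F. Iliopoulos, and V. Kolmogorov. A new notion of commutativity for the algorithmic Lov\'{a}sz Local Lemma. arXiv:2008.05569, 2020.
\bibitem{HLSZ} K. He, Q. Li, X. Sun, and J. Zhang. Quantum Lov\'{a}sz local lemma: Shearer's bound is tight. In \emph{STOC}, 2019.
\bibitem{KSV} A. Kitaev, A. Shen, and M. Vyalyi. \emph{Classical and Quantum Computation}. American Mathematical Society, 2002.
\bibitem{KS} K. Kolipaka and M. Szegedy. Moser and Tardos meet Lov\'{a}sz. In \emph{STOC}, 2011.
\bibitem{LT} R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM Journal on Applied Mathematics} 36(2), 1979.
\bibitem{MLM} A. Mizel, D. A. Lidar, and M. Mitchell. Simple proof of equivalence between adiabatic quantum computation and the circuit model. \emph{Physical Review Letters} 99, 2007.
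\bibitem{MT} R. A. Moser and G. Tardos. A constructive proof of the general Lov\'{a}sz local lemma. \emph{Journal of the ACM} 57(2), 2010.
\bibitem{Chains} R. Movassagh, E. Farhi, J. Goldstone, D. Nagaj, T. J. Osborne, and P. W. Shor. Unfrustrated qudit chains and their ground states. \emph{Physical Review A} 82, 2010.
\bibitem{PW} D. Poulin and P. Wocjan. Preparing ground states of quantum many-body systems on a quantum computer. \emph{Physical Review Letters} 102, 2009.
\bibitem{RS} N. Robertson and P. D. Seymour. Graph minors II: algorithmic aspects of tree-width. \emph{Journal of Algorithms} 7(3), 1986.
\bibitem{SA} O. Sattath and I. Arad. A constructive quantum Lov\'{a}sz local lemma for commuting projectors. \emph{Quantum Information and Computation} 15, 2015. arXiv:1310.7766.
\bibitem{SMLM} O. Sattath, S. C. Morampudi, C. R. Laumann, and R. Moessner. When a local Hamiltonian must be frustration-free. \emph{Proceedings of the National Academy of Sciences} 113, 2016.
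\bibitem{SCV} M. Schwarz, T. S. Cubitt, and F. Verstraete. An information-theoretic proof of the constructive commutative quantum Lov\'{a}sz local lemma. arXiv:1311.6474, 2013.
\bibitem{SS} A. D. Scott and A. D. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'{a}sz local lemma. \emph{Journal of Statistical Physics} 118, 2005.
\bibitem{Shearer} J. B. Shearer. On a problem of Spencer. \emph{Combinatorica} 5(3), 1985.
\bibitem{Viennot} G. X. Viennot. Heaps of pieces I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'{e}num\'{e}rative}, Lecture Notes in Mathematics 1234, Springer, 1986.
\end{thebibliography}

\end{document}
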